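\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathscr H}
\newcommand{\TT}{\mathbb T}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of the Fej\'er--Riesz inequality]{A short proof of the Fej\'er--Riesz inequality for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Perfekt's Fej\'er--Riesz inequality for the Hardy space $\HH^1$ of Dirichlet series, using only subharmonicity, Parseval's identity and the Cauchy--Schwarz inequality. The argument works for every exponent $0<q<\infty$ and gives
\[
\int_0^1 |f(1/2+\sigma)|^q\,d\sigma \le 48\,\|f\|_{\HH^q}^q .
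\]
We also recover Perfekt's conclusion that $\sum_{n\ge2} a_n/(\sqrt n\log n)$ converges for each $\sum_{n \ge 1} a_n n^{-s}$ in $\HH^1$ and defines a bounded functional.
\end{abstract}
\maketitle

\section{Introduction}

Fej\'er and Riesz \cite{FejerRiesz} proved that a function $g$ in the Hardy space $H^q(\TT)$, $0<q<\infty$, satisfies
\[
\int_{-1}^1 |g(x)|^q\,dx \le \pi \|g\|_{H^q(\TT)}^q .
\]
The case $q=2$ is a form of Hilbert's inequality, and the other exponents are reduced to it by dividing out the zeros of $g$ and taking a power.

For the Hardy spaces $\HH^q$ of Dirichlet series $f(s)=\sum_{n\ge1}a_nn^{-s}$, the corresponding statement is
\begin{equation}\label{eq:question}
\int_0^1 |f(1/2+\sigma)|^q\,d\sigma \lesssim \|f\|_{\HH^q}^q .
\end{equation}
When $q=2$, it expresses the boundedness of the \textit{multiplicative Hilbert matrix}, whose entries are $1/(\sqrt{mn}\log mn)$, $m,n\ge2$. The classical reduction to this case is unavailable, since even weak factorization fails in $\HH^1$ \cite{OrtegaSeip}. Brevig, Perfekt, Seip, Siskakis and Vukoti\'c \cite{BrevigEtAl} asked whether the matrix nevertheless has a bounded symbol, or equivalently, whether
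\begin{equation}\label{eq:functional}
f\longmapsto a_1+\sum_{n=2}^\infty \frac{a_n}{\sqrt n\log n}
\end{equation}
is a bounded functional on $\HH^1$. See also \cite[Problem~3.2]{SaksmanSeip}.

Bayart and Brevig \cite{BayartBrevig} showed that \eqref{eq:functional} is bounded on $\HH^q$ for $q>1$. Bondarenko, Brevig, Saksman and Seip \cite{BondarenkoEtAl} reached $\HH^1$ at the cost of replacing $\log n$ by $(\log n)^\beta$, $\beta>1$. One route to \eqref{eq:question} goes through the local embedding inequality, in which the integral is taken over a segment of the line $\Re s=1/2$ \cite[Theorem~4]{OlsenSaksman}. That inequality holds for $q=2$ \cite{HLS} and, by a recent preprint \cite{ChenEtAl}, for $q>2$. Harper's work \cite{Harper} shows that it fails for $q<2$.

Perfekt \cite{Perfekt} answered the question by proving \eqref{eq:question} for $q=1$. His proof represents a sequence of point evaluations by bounded functions supported on M\"obius images of carefully chosen rotation invariant subsets of a torus. Concentration inequalities show that these subsets are large, and a separation argument shows that their images have bounded overlap. The resulting constant is $3\cdot10^5$.

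The purpose of this note is to give a simpler proof, which also applies to all exponents. We first fix the notation. Index the coordinates of $z\in\TT^\infty$ by the primes, and put $z(n)=\prod_p z_p^{\alpha_p}$ when $n=\prod_p p^{\alpha_p}$. The Bohr lift of a Dirichlet polynomial $f(s)=\sum a_nn^{-s}$ is the polynomial $F(z)=\sum a_nz(n)$, and
\[
\|f\|_{\HH^q}^q=\int_{\TT^\infty}|F|^q\,dm=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^q\,dt,\qquad 0<q<\infty .
\]
Here and below, $m$ is the Haar probability measure of the torus in question. Completing the Dirichlet polynomials gives $\HH^q$. Its elements are Dirichlet series which converge for $\Re s>1/2$, and their coefficients, as well as their values at points of this half-plane, depend continuously on $f$. We refer to \cite{Bayart}, and to \cite{BondarenkoEtAl} for $q<1$.

\begin{theorem}\label{thm:main}
For every $0<q<\infty$,
\begin{equation}\label{eq:FR}
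\int_0^1|f(1/2+\sigma)|^q\,d\sigma\le 48\,\|f\|_{\HH^q}^q,\qquad f\in\HH^q .
\end{equation}
Moreover, if $f(s)=\sum_{n\ge1}a_nn^{-s}$ belongs to $\HH^1$, then the series in \eqref{eq:functional} converges, and
\begin{equation}\label{eq:signed}
\left|a_1+\sum_{n=2}^\infty\frac{a_n}{\sqrt n\log n}\right|\le 55\,\|f\|_{\HH^1}.
\end{equation}
\end{theorem}

For $q=1$ this is \cite[Theorem~1.1]{Perfekt}, with smaller constants. We are not aware of an earlier proof of \eqref{eq:question} for $0<q<1$ or $1<q<2$. As in \cite[Corollary~1.2]{Perfekt}, a Hahn--Banach extension of \eqref{eq:functional} to $L^1(\TT^\infty)$ provides a bounded symbol for the multiplicative Hilbert matrix.

\begin{corollary}
There is a function $B$ on $\TT^\infty$ with $\|B\|_\infty\le55$ whose orthogonal projection onto $H^2(\TT^\infty)$ is $1+\sum_{n\ge2}z(n)/(\sqrt n\log n)$.
\end{corollary}

A second proof of Perfekt's theorem is contained in the recent work of Sun \cite{Sun}, who established the stronger Hardy inequality
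\begin{equation}\label{eq:Sun}
|a_1|+\sum_{n=2}^\infty\frac{|a_n|}{\sqrt n\log n}\lesssim\|f\|_{\HH^1}.
\end{equation}
Sun derives a stability estimate from Helson's inequality \cite{Helson}, iterates it over growing blocks of primes, and sums the resulting bounds using the martingale differences of $|F|^{1/2}$. We share with \cite{Sun} the classical idea of treating $|F|^{1/2}$ as a subharmonic function with boundary values in $L^2$ (cf.~\cite{SteinWeiss}). Our argument does not give \eqref{eq:Sun}, but it requires no decomposition of the segment, the torus, or the set of primes.

\section{Proof of Theorem~\ref{thm:main}}

We will bound $|f(1/2+\sigma)|^{q/2}$ by a positive integral operator applied to $|F|^{q/2}$, and then estimate this operator on $L^2$ by Schur's weighted Cauchy--Schwarz argument \cite{Schur}. All we need to know about the primes is that
\begin{equation}\label{eq:zeta}
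\exp\Bigl(\sum_p p^{-1-x}\Bigr)\le\prod_p\frac1{1-p^{-1-x}}=\zeta(1+x)\le1+\frac1x\le\frac3x,\qquad 0<x\le2 .
\end{equation}

Fix a Dirichlet polynomial $f(s)=\sum_{n\le M}a_nn^{-s}$. Its Bohr lift $F$ is a function on the finite-dimensional torus $\TT^d$ with coordinates $z_p$, $p\le M$. For $0<\sigma\le1$, let
\[
k_\sigma(z)=\prod_{p\le M}\frac1{|1-p^{-1/2-\sigma}z_p|},\qquad z\in\TT^d .
\]
This is the modulus of the Szeg\H{o} kernel at the point $r=(p^{-1/2-\sigma})_{p\le M}$, at which $F(r)=f(1/2+\sigma)$.

\begin{lemma}\label{lem:point}
For $0<q<\infty$ and $0<\sigma\le1$,
\[
|f(1/2+\sigma)|^{q/2}\le\int_{\TT^d}|F|^{q/2}\,k_\sigma\,dm .
\]
\end{lemma}

\begin{proof}
The function $U(z)=|F(z)|^{q/2}\prod_{p\le M}|1-r_pz_p|$ is continuous on $\mathbb C^d$. It is subharmonic in each variable, since in each variable $\log U$ is subharmonic or identically $-\infty$. Majorizing by the Poisson integral one variable at a time, we get
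\[
|F(r)|^{q/2}\prod_{p\le M}(1-r_p^2)=U(r)\le\int_{\TT^d}U(z)\prod_{p\le M}\frac{1-r_p^2}{|1-r_pz_p|^2}\,dm(z).
\]
Now divide by $\prod_{p\le M}(1-r_p^2)$.
\end{proof}

The next lemma is a standard moment computation for Euler products. Its significance here is that the kernels remain almost orthogonal after absolute values have been taken.

\begin{lemma}\label{lem:gram}
For $0<\sigma,\tau\le1$,
\[
\int_{\TT^d}k_\sigma k_\tau\,dm\le\frac{6}{(\sigma\tau)^{1/4}(\sigma+\tau)^{1/2}} .
\]
\end{lemma}

\begin{proof}
The integral equals $\prod_{p\le M}\|g_p\|_{H^2(\TT)}^2$, where, with $a=p^{-1/2-\sigma}$ and $b=p^{-1/2-\tau}$,
\[
g_p(w)=(1-aw)^{-1/2}(1-bw)^{-1/2}=1+\frac{a+b}2\,w+\sum_{j\ge2}c_jw^j .
\]
Each $c_j$ is a polynomial in $a$ and $b$ with positive coefficients. Increasing both $a$ and $b$ to $p^{-1/2}$ therefore shows that $0\le c_j\le p^{-j/2}$. By Parseval's identity,
\[
\|g_p\|_{H^2(\TT)}^2\le1+\frac{(a+b)^2}4+\frac1{p(p-1)}\le\exp\Bigl(\frac{a^2}4+\frac{ab}2+\frac{b^2}4+\frac1{p(p-1)}\Bigr).
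\]
We multiply over $p$, using \eqref{eq:zeta} and $\sum_{n\ge2}\frac1{n(n-1)}=1$, to obtain
\[
\int_{\TT^d}k_\sigma k_\tau\,dm\le e\Bigl(\frac3{2\sigma}\Bigr)^{1/4}\Bigl(\frac3{\sigma+\tau}\Bigr)^{1/2}\Bigl(\frac3{2\tau}\Bigr)^{1/4}.
\]
The lemma follows, since $3e/\sqrt2<6$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:FR}]
Consider the positive, bounded weight
\[
W(z)=\int_0^1k_\tau(z)\,\frac{d\tau}{\sqrt\tau},\qquad z\in\TT^d .
\]
By Lemma~\ref{lem:gram} and the substitution $\tau=\sigma x$,
\[
\int_{\TT^d}k_\sigma W\,dm\le\frac6{\sqrt\sigma}\int_0^\infty\frac{dx}{x^{3/4}(1+x)^{1/2}}\le\frac{48}{\sqrt\sigma},
\]
as each of $(0,1)$ and $(1,\infty)$ contributes at most $4$ to the last integral. Lemma~\ref{lem:point} and the Cauchy--Schwarz inequality now give
\[
|f(1/2+\sigma)|^q\le\int_{\TT^d}k_\sigma W\,dm\int_{\TT^d}|F|^q\,\frac{k_\sigma}{W}\,dm\le48\int_{\TT^d}|F|^q\,\frac{k_\sigma}{\sqrt\sigma\,W}\,dm .
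\]
By the definition of $W$, the factor $k_\sigma/(\sqrt\sigma\,W)$ has integral $1$ over $0<\sigma<1$ at every point of $\TT^d$. Integrating in $\sigma$ thus proves \eqref{eq:FR} for Dirichlet polynomials. The general case follows by approximation and Fatou's lemma.
\end{proof}

\begin{remark}
The partition of unity $k_\sigma/(\sqrt\sigma\,W)$ does the work of the boundedly overlapping supports in \cite{Perfekt}. Applying the Cauchy--Schwarz inequality to Lemma~\ref{lem:point} without a weight gives only the pointwise estimate $|f(1/2+\sigma)|^q\le\zeta(1+2\sigma)\|f\|_{\HH^q}^q$ of Cole and Gamelin \cite{ColeGamelin}, whose right-hand side just fails to be integrable. Note also that $k_\sigma^2$ is a multiple of a Poisson kernel. Up to normalization, the integral in Lemma~\ref{lem:gram} is therefore the quantity used by Kakutani \cite{Kakutani} to tell product measures apart.
\end{remark}

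It remains to treat the series \eqref{eq:functional}. Like Perfekt, we compare its partial sums with its Abel means. The following known bound suffices for this. It is a consequence of Helson's inequality \cite{Helson}, but it also has a quick direct proof.

\begin{lemma}\label{lem:coeff}
For every Dirichlet polynomial $f$ and $0<t\le1$,
\[
A(t):=\sum_{n\ge1}|a_n|n^{-1/2-t}\le\frac3{2t}\|f\|_{\HH^1}.
\]
\end{lemma}

\begin{proof}
By F.~Riesz's factorization theorem, any $g\in H^1(\TT)$ can be written as $g=g_1g_2$ with $\|g_1\|_{H^2}\|g_2\|_{H^2}=\|g\|_{H^1}$. For $0<\rho<1$, the Cauchy--Schwarz inequality then yields
\[
\sum_{j\ge0}|\hat g(j)|\rho^j\le\Bigl(\sum_{j\ge0}|\hat g_1(j)|\rho^j\Bigr)\Bigl(\sum_{j\ge0}|\hat g_2(j)|\rho^j\Bigr)\le\frac{\|g\|_{H^1}}{1-\rho^2}.
\]
Choose a prime $p\le M$ and write $F=\sum_jF_jz_p^j$, with $F_j$ independent of $z_p$. Applying the last inequality in the variable $z_p$, with $\rho=p^{-1/2-t}$, and integrating in the other variables, we find that
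\[
\sum_{j\ge0}\|F_j\|_{L^1}\,(p^j)^{-1/2-t}\le\frac{\|F\|_{L^1}}{1-p^{-1-2t}}.
\]
Repeat this step for each $F_j$ with another prime, until no variables are left. The result is $A(t)\le\|F\|_{L^1}\prod_{p\le M}(1-p^{-1-2t})^{-1}$, and \eqref{eq:zeta} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:signed} and of convergence]
For $N\ge3$, put $t=1/\log N \in (0,1)$ and
\[
S_Nf=a_1+\sum_{n=2}^N\frac{a_n}{\sqrt n\log n}.
\]
If $f$ is a Dirichlet polynomial, of any length, termwise integration gives
\[
S_Nf-\int_t^1f(1/2+\sigma)\,d\sigma=ta_1+\sum_{n\ge2}\frac{a_n(\ind_{n\le N}-n^{-t})}{\sqrt n\log n}+\sum_{n\ge2}\frac{a_n}{n^{3/2}\log n}.
\]
We have $|\ind_{n\le N}-n^{-t}|\le e\,t\,n^{-t}\log n$. For $n\le N$ this holds because $1-n^{-t}\le t\log n$ and $en^{-t}\ge1$, and for $n>N$ because $t\log n>1$. Hence, by \eqref{eq:FR} and Lemma~\ref{lem:coeff},
\[
|S_Nf|\le48\|f\|_{\HH^1}+e\,tA(t)+\frac{A(1)}{\log2}\le\Bigl(48+\frac{3e}2+\frac3{2\log2}\Bigr)\|f\|_{\HH^1}\le55\|f\|_{\HH^1}.
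\]
The continuous functionals $S_N$ thus have norm at most $55$ on $\HH^1$. They converge on the dense subspace of Dirichlet polynomials, where $S_Nf$ is eventually constant. Consequently $S_Nf$ converges for every $f\in\HH^1$, and the limit satisfies \eqref{eq:signed}.
\end{proof}

\end{document}
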